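# Zeros of sums of random polynomials: a short proof by resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus, Michelen and O'Rourke found the limiting zero distribution of a sum of independent random polynomials with i.i.d. roots and differing degrees. We give a short elementary proof of their theorem. Cancellation between the summands is ruled out by resampling a fixed number of roots, and the only analytic estimate needed comes from the triangle inequality. The same estimate gives their heavy-tailed theorem in a few lines. As a supplement, we show that the main theorem holds almost surely and without its non-degeneracy hypothesis.

## 1. Results and background

Fix $m\ge2$ and probability measures $\mu_1,\dots,\mu_m$ on $\mathbb C$ with $\int\log_+|w|\,d\mu_k(w)<\infty$. Let $X_{i,k}$ ($i\ge1$, $1\le k\le m$) be independent, with $X_{i,k}$ of law $\mu_k$. Let $n_k=n_k(n)\le n$ be natural numbers with $n_1=n$ and $n_k/n\to c_k\in[0,1]$. Put

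$$p_{n,k}(z)=\prod_{i=1}^{n_k}(z-X_{i,k}),\qquad P_n=\sum_{k=1}^m p_{n,k}.$$

A sum of monic polynomials has a positive integer as its leading coefficient, and its degree is the largest of their degrees. In particular $\deg P_n=n$. Let $\rho_n$ be the *zero measure* of $P_n$, which gives mass $1/n$ to each zero, counted with multiplicity. Define

$$U_\mu(z)=\int\log|z-w|\,d\mu(w),\qquad U=\max_{1\le k\le m}c_kU_{\mu_k},$$

where $c_kU_{\mu_k}=0$ if $c_k=0$. Let $\lambda$ be Lebesgue measure on $\mathbb C$.

**Theorem A.** *Suppose that $\mu_k$ is not a point mass whenever $c_k>0$. There is a unique probability measure $\rho$ on $\mathbb C$ such that*

$$\int\varphi\,d\rho=\frac1{2\pi}\int U\,\Delta\varphi\,d\lambda\qquad\text{for all }\varphi\in C_c^\infty(\mathbb C).\tag{1}$$

*Moreover, $\int\varphi\,d\rho_n\to\int\varphi\,d\rho$ in probability for every bounded continuous $\varphi$.*

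This is the main theorem of Kraus, Michelen and O'Rourke [KMO, Theorem 1.4]. Our hypothesis is slightly weaker, since they exclude point masses whenever $n_k$ is unbounded.

### Previous work

O'Rourke and Reddy [OR] treated equal degrees and compactly supported measures, with $\mu_1,\dots,\mu_{m-1}$ not supported on circles. The proof in [KMO] is the only proof of the general theorem that I know. It follows Kabluchko's method for critical points [K]: first find the pointwise limit of $\frac1n\log|P_n|$, then pass from potentials to measures.

In related problems the second stage has been done more briefly, by compactness of subharmonic functions [BD, Z] or by bounds on the Mahler measure [O]. These devices still require a separate argument against cancellation.

### What is new

The main contribution is the proof of Theorem A, which is complete in Sections 2 and 3. It simplifies both stages.

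| Task | In [KMO] | Here |
|---|---|---|
| Exclude cancellation | Kolmogorov–Rogozin inequality, exceptional sets of $z$, pairwise separation of the summands | Resample $N$ roots and subtract |
| Handle small degrees | Subsequences of bounded or divergent degrees, with cases | Chebyshev's inequality |
| Pass to the limit under the integral | Poisson–Jensen formula, five lemmas on Poisson integrals, a lemma of Tao and Vu | Lemmas 1 and 2(a) |
| Construct $\rho$ and show $\rho(\mathbb C)=1$ | Riesz measures and growth of circular means | Tightness, from the same bound |

Beyond basic measure theory, the proof uses the strong law of large numbers, the identity $\Delta\log|z|=2\pi\delta_0$, and the fact that the largest atom of a binomial law tends to zero. It needs no theory of subharmonic functions and no small-ball inequality for general random walks.

Section 4 reproves the heavy-tailed theorem of [KMO]. Section 5 proves an almost sure version of Theorem A that allows point masses, which to my knowledge is new. Neither section is needed for Theorem A.

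Lemma 1 is an estimate of a classical kind, and a close relative is [O, Proposition 8]. Comparing an event with a conditionally independent copy is the standard decoupling device. See [CTV], and [MV] for its use with derivatives of random polynomials.

## 2. Two deterministic lemmas

Let $\sigma$ be the Gaussian probability measure $\pi^{-1}e^{-|z|^2}d\lambda(z)$. Norms and convergence in measure refer to $\sigma$. For a polynomial $f=a\prod_{i=1}^d(z-w_i)$ with $a\neq0$, write

$$L_nf=\frac1n\log|f|,\qquad H(f)=\log|a|+\sum_{i=1}^d\log(1+|w_i|).$$

**Lemma 1.** *There is an absolute constant $C$ such that $\big\|\log|f|-H(f)\big\|_2\le C\deg f$ for every nonzero polynomial $f$.*

*Proof.* The triangle inequality gives

$$|z-w|\le(1+|z|)(1+|w|),\qquad 1+|w|\le(2+|z|)\max(1,|z-w|).$$

Hence, with $\log_-=\max(0,-\log)$,

$$\big|\log|z-w|-\log(1+|w|)\big|\le\log(2+|z|)+\log_-|z-w|.$$

The right side is bounded in $L^2(\sigma)$ uniformly in $w$, because $\sigma\le\lambda$ and $\log_-|z|\in L^2(\lambda)$. Sum over the roots. ∎

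**Lemma 2.** *Let $n$ run through an infinite set of positive integers, and let $v$ be finite almost everywhere.*

*(a) Suppose that $v_n\to v$ in measure and $\|v_n-b_n\|_2\le K$ for some real numbers $b_n$ and $K>0$. Then $(b_n)$ is bounded, $v\in L^1(\sigma)$, and $v_n\to v$ in $L^1(\sigma)$.*

*(b) Suppose that $f_n$ has degree $n$ and leading coefficient of modulus at least $1$, and that $L_nf_n\to v$ in measure. Then $\frac1{2\pi}\Delta v$ is a probability measure, and the zero measures $\nu_n$ of $f_n$ converge weakly to it.*

*Proof.* (a) By Chebyshev's inequality, $|v_n-b_n|\le2K$ on a set of measure at least $3/4$. For some $M$ and all large $n$, $|v_n|\le M$ on a set of measure at least $1/2$. These sets meet, so $|b_n|\le2K+M$. Thus $(v_n)$ is bounded in $L^2$, hence uniformly integrable, and so it converges to $v$ in $L^1$.

(b) By Lemma 1, part (a) applies to $v_n=L_nf_n$ and $b_n=H(f_n)/n$. Since $\int\log(1+|w|)\,d\nu_n\le b_n$, the sequence $(\nu_n)$ is tight. For $\varphi\in C_c^\infty(\mathbb C)$, the identity $\Delta\log|z|=2\pi\delta_0$ gives

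$$\int\varphi\,d\nu_n=\frac1{2\pi}\int(L_nf_n)\,\Delta\varphi\,d\lambda.\tag{2}$$

The density of $\sigma$ is bounded below on the support of $\varphi$, so the right side tends to $\frac1{2\pi}\int v\,\Delta\varphi\,d\lambda$. Every weak limit point of the tight sequence $(\nu_n)$ therefore equals $\frac1{2\pi}\Delta v$. ∎

## 3. Proof of Theorem A

Let $Z$ have law $\sigma$ and be independent of all the roots. In Steps 1–3, $L_nf$ denotes the random variable $\frac1n\log|f(Z)|$. Put $V_k=c_kU_{\mu_k}(Z)$. Write $\xi_n\preceq\eta_n$ if $\mathbb P(\xi_n>\eta_n+\varepsilon)\to0$ for every $\varepsilon>0$. We show that

$$L_nP_n\to\max_kV_k=U(Z)\quad\text{in probability}.\tag{3}$$

**Step 1: $L_nP_n\preceq\max_kV_k$.** By Lemma 1 and the moment assumption, $\log|Z-X_{1,k}|$ is integrable. So $V_k$ is almost surely finite, and the strong law of large numbers, applied conditionally on $Z$, gives

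$$L_np_{n,k}=\frac{n_k}n\cdot\frac1{n_k}\sum_{i=1}^{n_k}\log|Z-X_{i,k}|\longrightarrow V_k\quad\text{almost surely}.\tag{4}$$

When $c_k=0$ this uses only that the averages are bounded, so $n_k$ need not tend to infinity. Now use $|P_n|\le m\max_k|p_{n,k}|$.

**Step 2: if $c_k>0$, then $V_k\preceq L_nP_n$.** Fix $\varepsilon>0$ and an integer $N\ge1$. For large $n$, split off the first $N$ roots of $p_{n,k}$:

$$F(z)=\prod_{i=1}^N(z-X_{i,k}),\qquad p_{n,k}=FA_n,\qquad P_n=FA_n+B_n.$$

Let $\widetilde F$ be a copy of $F$ independent of everything else, and put $\widetilde P_n=\widetilde FA_n+B_n$. Given $(Z,A_n,B_n)$, the events

$$E_n=\{L_nP_n<V_k-\varepsilon\},\qquad\widetilde E_n=\{L_n\widetilde P_n<V_k-\varepsilon\}$$

are independent and equally likely. By the Cauchy–Schwarz inequality, $\mathbb P(E_n)^2\le\mathbb P(E_n\cap\widetilde E_n)$.

Since $P_n-\widetilde P_n=(F-\widetilde F)A_n$, on $E_n\cap\widetilde E_n$ we have

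$$|F(Z)-\widetilde F(Z)|\le2\exp\big(n(V_k-\varepsilon-L_nA_n)\big).$$

The left side does not depend on $n$. The right side tends to zero almost surely, because $L_nA_n=L_np_{n,k}-L_nF\to V_k$ by (4). Therefore

$$\limsup_{n\to\infty}\mathbb P(E_n)^2\le\mathbb P\big(F(Z)=\widetilde F(Z)\big)=\mathbb P(F=\widetilde F).$$

The equality holds because distinct polynomials agree at only finitely many points and $\sigma$ has no atoms.

As $\mu_k$ is not a point mass, some Borel set has $\mu_k$-measure $\theta\in(0,1)$. If $F=\widetilde F$, the two polynomials have equally many roots in this set. These two counts are independent binomial variables, so

$$\mathbb P(F=\widetilde F)\le\max_j\binom Nj\theta^j(1-\theta)^{N-j}.$$

This tends to zero as $N\to\infty$, by Stirling's formula. Since $E_n$ does not depend on $N$, we get $\mathbb P(E_n)\to0$.

**Step 3: if $c_k=0$, then $V_k=0\preceq L_nP_n$.** Let $Q_n=\sum_{j:\,c_j=0}p_{n,j}$. This is a nonempty sum of monic polynomials, so $H(Q_n)\ge0$. Its degree is $o(n)$. By Lemma 1 and Chebyshev's inequality,

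$$\mathbb P(L_nQ_n<-\varepsilon)\le\Big(\frac{C\deg Q_n}{\varepsilon n}\Big)^2\to0.$$

On the other hand, $Q_n=P_n-\sum_{j:\,c_j>0}p_{n,j}$, and each of these $j$ satisfies $L_np_{n,j}\preceq L_nP_n$ by (4) and Step 2. Hence $0\preceq L_nQ_n\preceq L_nP_n$. This completes the proof of (3).

**Conclusion.** Every subsequence has a further subsequence along which (3) holds almost surely. By Fubini's theorem, for almost every realization of the roots, $\frac1n\log|P_n|\to U$ holds $\sigma$-almost everywhere along it. By Lemma 2(b), $\rho=\frac1{2\pi}\Delta U$ is a probability measure, and $\rho_n\to\rho$ weakly along this further subsequence, almost surely.

The measure $\rho$ satisfies (1), which determines it uniquely. Since the first subsequence was arbitrary, $\int\varphi\,d\rho_n\to\int\varphi\,d\rho$ in probability for every bounded continuous $\varphi$. ∎

## 4. Heavy tails

Let $\mu,\nu$ be arbitrary probability measures on $\mathbb C$, and let $X_j\sim\mu$ and $Y_j\sim\nu$ ($j\ge1$) be independent. Put

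$$p_n=\prod_{j=1}^n(z-X_j),\qquad q_n=\prod_{j=1}^n(z-Y_j),\qquad S_n=\frac1n\sum_{j=1}^n\big(\log_+|X_j|-\log_+|Y_j|\big).$$

**Theorem B.** *Almost surely, the zero measure of $p_n+q_n$ converges weakly to $\mu$ along every subsequence on which $S_n\to+\infty$, and to $\nu$ along every subsequence on which $S_n\to-\infty$.*

This contains all three cases of [KMO, Theorem 1.7]: $S_n\to+\infty$, $S_n\to-\infty$, and $\limsup S_n=+\infty$ with $\liminf S_n=-\infty$.

*Proof.* By the strong law, the empirical measures of $(X_j)$ and $(Y_j)$ almost surely converge weakly to $\mu$ and $\nu$. Fix such a realization. By symmetry, it suffices to consider a subsequence on which $S_n\to+\infty$.

Since $0\le\log(1+t)-\log_+t\le\log2$, Lemma 1 gives

$$\|L_np_n-L_nq_n-S_n\|_2\le2C+\log2.$$

So $q_n/p_n\to0$ in measure, and hence $v_n=L_n(p_n+q_n)-L_np_n\to0$ in measure. By Lemma 1, $v_n$ is within $2C$ of a constant in $L^2$. By Lemma 2(a), $v_n\to0$ in $L^1$.

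By (2), the zero measures of $p_n+q_n$ therefore have the same vague limit as those of $p_n$, namely $\mu$. As $\mu$ is a probability measure, the convergence is weak. ∎

## 5. Supplement: almost sure convergence

We return to the setting of Section 1.

**Theorem C.** *Even if some or all of the $\mu_k$ are point masses, (1) defines a probability measure $\rho$, and almost surely $\rho_n\to\rho$ weakly.*

For this strengthening we use the three-point argument that Angst, Malicet and Poly introduced for critical points, together with the following inequality.

**Fact** [AMP, Proposition 2.1]. *If $\xi_1,\xi_2,\dots$ are i.i.d. in $\mathbb R^3$ and their law is not carried by an affine plane, then for each $r>0$,*

$$\sup_{x\in\mathbb R^3}\mathbb P\big(\|\xi_1+\dots+\xi_N-x\|\le r\big)=O(N^{-3/2}).$$

*Proof of Theorem C.* Step 1 did not use non-degeneracy. By (4) and Fubini's theorem, almost surely

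$$L_np_{n,k}\to c_kU_{\mu_k}\quad\sigma\text{-almost everywhere, for each }k.\tag{5}$$

Call $k$ *spread* if $c_k>0$ and $\mu_k$ has infinite support.

**Spread indices.** For such $k$, let $D_{n,k}=\{z:|P_n(z)|<\frac12|p_{n,k}(z)|\}$. We claim that $\sigma(D_{n,k})\to0$ almost surely.

Choose distinct points $a_0,a_1,a_2,a_3\in\operatorname{supp}\mu_k$. The function

$$\det\big(\log|z_j-a_i|-\log|z_j-a_0|\big)_{i,j=1}^3$$

is real-analytic on the connected set $(\mathbb C\setminus\{a_0,\dots,a_3\})^3$. It is not identically zero: as $z_j\to a_j$ for $j=1,2,3$, the diagonal entries tend to $-\infty$ and the others stay bounded. So it is nonzero almost everywhere.

Fix a triple $(z_1,z_2,z_3)$ at which it is nonzero and such that no $z_j$ is an atom of $\mu_k$. The random vector $(\log|z_j-X_{1,k}|)_{j=1}^3$ is almost surely finite. Its support contains the four affinely independent points $(\log|z_j-a_i|)_{j=1}^3$, so the Fact applies to it.

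The polynomial $R_n=P_n-p_{n,k}$ is independent of $p_{n,k}$, and $\big|\log|p_{n,k}|-\log|R_n|\big|<1$ on $D_{n,k}$. Conditioning on $R_n$ gives

$$\mathbb P(z_1,z_2,z_3\in D_{n,k})=O(n^{-3/2}).$$

By the Borel–Cantelli lemma and Fubini's theorem, almost surely, almost every triple lies in $D_{n,k}^3$ for only finitely many $n$. Bounded convergence gives $\sigma(D_{n,k})^3\to0$, as claimed.

**The other indices.** Suppose there are indices that are not spread. For each of them, $c_k\mu_k$ is a finitely supported measure, possibly zero. Group these indices by the value $\tau$ of $c_k\mu_k$. Let $T_{n,\tau}$ be the sum of the $p_{n,k}$ in one group, and put $T_n=\sum_\tau T_{n,\tau}$.

For a given group, let $G_n=\prod_{a\in\operatorname{supp}\tau}(z-a)^{d_n(a)}$, where $d_n(a)$ is the least multiplicity of $a$ as a root of a member of the group. If $\tau=0$, then $G_n=1$. Almost surely $d_n(a)/n\to\tau(\{a\})$. Hence $L_nG_n\to U_\tau$ almost everywhere, and $T_{n,\tau}/G_n$ is a sum of monic polynomials of degree $o(n)$. As in Step 3, Lemma 1 gives

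$$\sigma\big(L_n(T_{n,\tau}/G_n)<-\varepsilon\big)\to0\qquad\text{for every }\varepsilon>0.$$

Together with the upper bound from (5), this shows that $L_nT_{n,\tau}\to U_\tau$ in measure.

If $\tau\ne\tau'$, then $U_\tau-U_{\tau'}$ is real-analytic off a finite set and is unbounded near a point where the masses differ. So it is nonzero almost everywhere. Consequently, outside a set of measure $o(1)$, the largest $|T_{n,\tau}|$ is at least twice the sum of the others. Thus, almost surely,

$$L_nT_n\to\max_{k\text{ not spread}}c_kU_{\mu_k}\quad\text{in measure}.\tag{6}$$

**Conclusion.** Outside the union of the sets $D_{n,k}$, we have $|p_{n,k}|\le2|P_n|$ for every spread $k$. If there are other indices, subtraction also gives $|T_n|\le(2m+1)|P_n|$ there. By (5) and (6), almost surely $\sigma(L_nP_n<U-\varepsilon)\to0$ for every $\varepsilon>0$.

The matching upper bound follows from (5) and the triangle inequality. So almost surely $L_nP_n\to U$ in measure, and Lemma 2(b) finishes the proof. ∎
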